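\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fl}{\mathfrak{l}}

\title{A Converse to the Quantum Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Dijkgraaf--Witten invariants of one closed
three-manifold all divide those of another. It follows that the
Frohman--Kania-Bartoszy\'nska ideals of these theories are a complete
obstruction to embedding a punctured closed three-manifold with no
$S^1\times S^2$ summand, up to replacing it by a manifold with the same
invariants. For boundary of positive genus the obstruction is incomplete,
even if every modular category is used.
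\end{abstract}

\maketitle

\section{Introduction}

In 1990 Dijkgraaf and Witten \cite{DW} built a topological quantum field
theory from a finite group and a cohomology class. Its value on a closed
$3$-manifold is a weighted count of homomorphisms and, suitably normalized,
a cyclotomic integer. Working with the $SU(2)$ theory, Frohman and
Kania-Bartoszy\'nska \cite{FKB} saw that integrality has topological
consequences. The invariants of the closed manifolds containing a given
manifold generate an ideal, and an embedding of manifolds forces a
containment of ideals. Their model was the punctured lens space, which
cannot lie in the $3$-sphere. Gilmer and Masbaum \cite{GM} made the $SO(3)$
ideals computable. More recently the ideals have been used to construct
manifolds that fail to embed in a prescribed one \cite{BD}, \cite{DGS}.

All of this work exhibits manifolds that are obstructed. We ask the opposite
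question: if no ideal obstructs, is there an embedding? For a punctured
closed manifold the ideal is principal, and the question is whether
divisibility of invariants comes from a connected sum. Equality of
Dijkgraaf--Witten invariants is well understood in terms of the profinite
completion of the fundamental group. Divisibility is a much weaker
hypothesis, and it can hold for other reasons. A theorem of Solomon \cite{So},
extended by Gordon and Rodriguez-Villegas \cite{GR}, says that $|G|$ divides
the number of homomorphisms into a finite group $G$ from any finitely
generated group with infinite abelianization. Thus the invariant of
$S^1\times S^2$ always divides that of the $3$-torus.

We prove that this is the only exception. Call two closed manifolds
equivalent if their Dijkgraaf--Witten invariants agree. Let $M$ be closed,
with no $S^1\times S^2$ summand, and let $N$ be any compact $3$-manifold.
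Then either some Dijkgraaf--Witten ideal forbids a punctured $M$ from lying
in $N$, or $N$ contains a punctured manifold equivalent to $M$. The reason is
that each irreducible manifold other than $S^3$ has a prime divisor of its
own. Given finitely many prime manifolds not equivalent to it, there are a
theory and a maximal ideal that contains its invariant and none of theirs. We
also find exactly how many $S^1\times S^2$ summands can pass the test. We know
of no earlier converse to the obstruction of \cite{FKB} of this kind.

The result has three limits. It uses all finite groups, and we prove no
converse for the $SU(2)$ theory alone. Such a converse would contain the open
question of whether those invariants recognize the $3$-sphere. Next,
equivalence cannot be replaced by homeomorphism in general, as Funar's torus
bundles \cite{Fu} show. Finally, the boundary has to be spherical. For every
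positive genus we give a manifold that does not embed in $S^3$ and that no
modular category obstructs.

In the next section we set up the theories and two operations on them,
products and wreath products. The first makes the invariants of irreducible
manifolds behave like independent variables. The second turns each invariant
into a polynomial in the invariants of the finite covers. In the following
section we specialize these polynomials to find prime divisors, deduce the
converse, and give the example.

\section{Finite Gauge Theory}

Manifolds are compact, oriented and, unless they are covers, connected.
Embeddings preserve orientation. We count $S^3$ as irreducible, but not as a
prime summand. We write $b_1$ for the first Betti number.

\subsection{The Partition Function}
Fix an integer $m\geq 1$ and a primitive $m$th root of unity $\zeta$. Let
$K=\mathbb{Q}(\zeta)$. A {\em theory} is a pair $T=(G,\omega)$, where $G$ is
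a finite group and $\omega\in H^3(G;\mathbb{C}^\times)$ satisfies
$\omega^m=1$. Equivalently, $\omega$ is a character of the finite abelian
group
\[ H(G)=H_3(G;\Z)\otimes \Z/m. \]
For a closed $3$-manifold $M$ let
\[ Z_T(M)=\sum_{\phi\in\Hom(\pi_1M,G)}\omega(\phi_*[M])\in\Z[\zeta],
\qquad z_T(M)=\frac{Z_T(M)}{|G|}. \]
When $\omega$ is trivial we denote the theory by $G$, and
$Z_G(M)=|\Hom(\pi_1M,G)|$. For $m=1$ these are the only theories. We have
\[ Z_T(S^3)=1,\quad Z_T(S^1\times S^2)=|G|,\quad
Z_T(M\# M')=Z_T(M)Z_T(M'). \]
The product of two theories is formed from the product of the groups and the
product of the pulled back classes. It satisfies
$z_{T\times T'}=z_Tz_{T'}$.

The number $z_T(M)$ is the partition function of a TQFT \cite{DW},
\cite{FQ}. This gives the twisted form of the theorem of Solomon, by an
argument we take from Gilmer \cite{Gi}.

\begin{lemma}\label{solomon}
If $b_1(M)>0$ then $|G|$ divides $Z_T(M)$ in $\Z[\zeta]$.
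\end{lemma}

\proof
Cut $M$ along a connected nonseparating oriented surface, and let $A$ be the
endomorphism that the TQFT assigns to the resulting cobordism. The trace of
$A^k$ is $z_T$ of a connected $k$-fold cyclic cover of $M$, so it lies in
$|G|^{-1}\Z[\zeta]$ for every $k\geq1$. By Newton's identities the eigenvalues of
$A$ are algebraic. Inverting a Vandermonde matrix, we can write the $k$th
power of any nonzero eigenvalue as a linear combination of finitely many
consecutive traces $\operatorname{tr}A^k,\operatorname{tr}A^{k+1},\dots$,
with algebraic coefficients independent of $k$. These powers have bounded
denominators, so the eigenvalues are algebraic integers. Hence so is
$z_T(M)=\operatorname{tr}A$.
\qed

\subsection{Equivalent Manifolds}

\begin{definition}
Closed manifolds $M$ and $M'$ are equivalent, written $M\approx M'$, if
$Z_T(M)=Z_T(M')$ for every theory $T$.
\end{definition}

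Let $\hat\pi M$ be the profinite completion of $\pi_1M$. Homomorphisms from
$\pi_1M$ to a finite group are the same as continuous homomorphisms from
$\hat\pi M$. An isomorphism $f:\hat\pi M\to\hat\pi M'$ is {\em oriented} if
$(\phi f)_*[M]=\phi_*[M']$ in $H(G)$ for every continuous $\phi$ from
$\hat\pi M'$ to a finite group $G$. The next statement is the standard
counting argument of \cite{Lo} and \cite{DFPR}, applied to groups carrying a
homology class as in \cite{SW}.

\begin{proposition}\label{profinite}
$M\approx M'$ if and only if there is an oriented isomorphism
$\hat\pi M\to\hat\pi M'$.
\end{proposition}

\proof
An oriented isomorphism matches the terms of the two sums. Conversely,
suppose $M\approx M'$. By Fourier inversion on $H(G)$, the invariants of $M$
determine, for each $c\in H(G)$, the number of $\phi:\pi_1M\to G$ with
$\phi_*[M]=c$. Sorting homomorphisms by their images and inducting on $|G|$,
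we see that they also determine the number of surjective such $\phi$.

Let $\Gamma_n$ be the finite quotient of $\pi_1M$ by the intersection of its
subgroups of index at most $n$, and let $c_n\in H(\Gamma_n)$ be the image of
$[M]$. Define $\Gamma_n'$ and $c_n'$ from $M'$. There is then a surjection
$\pi_1M\to\Gamma_n'$ taking $[M]$ to $c_n'$. It factors through $\Gamma_n$,
because the subgroups of index at most $n$ in $\Gamma_n'$ intersect
trivially. By symmetry $|\Gamma_n|=|\Gamma_n'|$. So the isomorphisms
$\Gamma_n\to\Gamma_n'$ taking $c_n$ to $c_n'$ form an inverse system of
nonempty finite sets. An element of the limit is an oriented isomorphism.
\qed

We use the profinite Kneser--Milnor theorem of Wilton and Zalesskii.

\begin{theorem}[\cite{WZ}]\label{wz}
Let $M$ have irreducible prime summands $P_1,\dots,P_k$ and $s$ summands
$S^1\times S^2$. Let $M'$ have irreducible prime summands $P_1',\dots,P_{k'}'$
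and $s'$ summands $S^1\times S^2$. If $f:\hat\pi M\to\hat\pi M'$ is an
isomorphism, then $k=k'$, $s=s'$ and, after reordering, $f(\hat\pi P_i)$ is
conjugate to $\hat\pi P_i'$ for each $i$.\qed
\end{theorem}

\begin{proposition}\label{unique}
With this notation, if $M\approx M'$ then $k=k'$, $s=s'$ and, after
reordering, $P_i\approx P_i'$ for each $i$.
\end{proposition}

\proof
Apply Theorem \ref{wz} to an oriented isomorphism $f$. Let
$r:\hat\pi M'\to\hat\pi P_i'$ be the retraction that kills the other free
factors. Then $rf$ kills $\hat\pi P_j$ for $j\neq i$, and restricts to an
isomorphism $f_i:\hat\pi P_i\to\hat\pi P_i'$. The image in $H(G)$ of the
fundamental class of a connected sum is the sum of the images for the
summands, and $S^1\times S^2$ contributes zero. Hence for any
$\psi:\hat\pi P_i'\to G$,
\[ (\psi f_i)_*[P_i]=(\psi rf)_*[M]=(\psi r)_*[M']=\psi_*[P_i']. \]
Thus $f_i$ is oriented.
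\qed

Introduce a variable $x_P$ for each equivalence class of closed irreducible
manifolds, including that of $S^3$. Let $K[x]$ be the polynomial ring in these
variables. For $F\in K[x]$ we write $F(T)$ for the value of $F$ at
$x_P=z_T(P)$.

\begin{proposition}\label{dense}
If $F\in K[x]$ is nonzero then $F(T)\neq0$ for some theory $T$.
\end{proposition}

\proof
Suppose that two monomials $\prod x_P^{a_P}$ and $\prod x_P^{b_P}$, of degrees
$a$ and $b$, agree on all theories. Multiplying by $|G|^{a+b}$ gives
\[ Z_T(S^1\times S^2)^b\prod_P Z_T(P)^{a_P}
 = Z_T(S^1\times S^2)^a\prod_P Z_T(P)^{b_P}. \]
Both sides are invariants of connected sums. By Proposition \ref{unique},
$a=b$ and $a_P=b_P$ for $P\neq S^3$, so the monomials are equal.

Therefore distinct monomials give distinct homomorphisms from the monoid of
theories to the multiplicative monoid of $K$. By Dedekind's lemma they are
linearly independent.
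\qed

\subsection{Covers}
We need three facts about a closed irreducible manifold $P\neq S^3$.
\begin{enumerate}
\item[(C1)] The group $\pi_1P$ is nontrivial and residually finite, and the
connected finite covers of $P$ are irreducible. See \cite{AFW}.
\item[(C2)] If $\pi_1P$ is infinite and $\epsilon>0$, then $P$ has a connected
cover $C$ of some finite degree $n$ with $b_1(C)\leq\epsilon n$. This is the
vanishing of the first $L^2$-Betti number \cite{LL}, combined with
geometrization and L\"uck's approximation theorem \cite{Lu}.
\item[(C3)] If $\pi_1P$ is infinite, then $P$ has a connected finite cover that
either is a torus bundle or has $b_1\geq2$. See \cite{AFW}. The hyperbolic
case is due to Agol \cite{Ag}.
\end{enumerate}

For a prime $p$ and a closed connected manifold $C$ let
\[ \beta(C)=\dim H_1(C;\mathbb{F}_p)-1. \]
Since $z_{\Z/p}(C)=p^{\beta(C)}$, this depends only on the equivalence class
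of $C$. Taking $p$ large shows that the same is true of $b_1$.

\begin{lemma}\label{homology}
If $P\neq S^3$ is closed and irreducible, there are a prime $p$ and a
connected cover $C$ of finite degree $n$ with $\beta(C)\neq n\beta(P)$.
\end{lemma}

\proof
We take $p$ so large that $\beta(P)=b_1(P)-1$. If $b_1(P)=0$, any connected
cover of degree $n>1$ has $\beta(C)\geq-1>n\beta(P)$, and one exists by (C1).
If $b_1(P)\geq2$, use (C2) with $\epsilon=1$. For $p$ large,
$\beta(C)=b_1(C)-1<n\leq n\beta(P)$. If $b_1(P)=1$ we need $\beta(C)>0$. This
follows from (C3), since a torus bundle has a cyclic cover whose monodromy is
trivial modulo $p$, and that cover has $\beta=2$.
\qed

\subsection{Wreath Products}
Let $T=(G,\omega)$. The group $G\wr S_n=G^n\rtimes S_n$ acts on
$\{1,\dots,n\}$, and the stabilizer of $1$ is $G\times(G\wr S_{n-1})$. Pull
$\omega$ back to the stabilizer and transfer it to $G\wr S_n$. The resulting
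class $\tilde\omega$ satisfies $\tilde\omega^m=1$, so it defines a theory
$T\wr S_n$. For $\rho:\pi_1M\to S_n$ let $M_\rho$ be the corresponding
$n$-sheeted cover. The following formula is familiar from the enumeration of
representations in wreath products \cite{Mu} and from permutation orbifolds
\cite{Ba}.

\begin{lemma}\label{wreath}
For every closed $M$,
\[ Z_{T\wr S_n}(M)=|G|^n\sum_{\rho:\pi_1M\to S_n}\ \prod_{C}z_T(C), \]
where $C$ runs over the components of $M_\rho$.
\end{lemma}

\proof
A lift $\phi$ of $\rho$ to $G\wr S_n$ is the same as a principal $G$-bundle on
$M_\rho$, trivialized at the $n$ points above the basepoint. The cover
$M_\rho$ is the pullback of the cover of $B(G\wr S_n)$ given by the
stabilizer. By naturality of the transfer, $\tilde\omega(\phi_*[M])$ is the
value of $\omega$ on this $G$-bundle. On a component $C$ of degree $d$, a
bundle with its trivializations amounts to a homomorphism $\pi_1C\to G$ and
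$d-1$ further elements of $G$, which do not affect the weight. So $C$
contributes the factor $|G|^{d-1}Z_T(C)=|G|^dz_T(C)$.
\qed

Fix $n$. For closed irreducible $P$, fact (C1) lets us define
\[ F_P=\sum_{\rho:\pi_1P\to S_n}\ \prod_{C}x_C\in K[x], \]
where $C$ runs over the components of $P_\rho$. Its nonzero coefficients are
positive integers, and
\begin{equation}\label{poly}
Z_{T\wr S_n}(P)=|G|^nF_P(T).
\end{equation}

\begin{lemma}\label{coprime}
If $P\not\approx Q$ then $F_P$ and $F_Q$ have no nonconstant common factor.
\end{lemma}

\proof
Only the trivial $\rho$ gives a cover with $n$ components. So the homogeneous
part of $F_P$ of highest degree is $x_P^n$. Highest parts multiply, and hence
the highest part of a nonconstant factor of $F_P$ is a scalar times a positive
power of $x_P$. For a factor of $F_Q$ it is a scalar times a power of the
different variable $x_Q$.
\qed

\section{Ideals and Summands}

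In this section we define the ideals, find prime divisors that belong to a
single irreducible manifold, and use them to prove the converse. The
definition is that of \cite{FKB}, with the theory $T$ in place of the $SU(2)$
theory.

\begin{definition}
For a compact $3$-manifold $N$, let $I_T(N)$ be the ideal of $\Z[\zeta]$
generated by the numbers $Z_T(M)$, where $M$ runs over the closed manifolds in
which $N$ embeds.
\end{definition}

If $N'$ embeds in $N$ then $I_T(N)\subset I_T(N')$. This is the quantum
obstruction. Let $M^\circ$ be the closed manifold $M$ with an open ball
removed. The closed manifolds containing $M^\circ$ are those with $M$ as a
connected summand, so $I_T(M^\circ)$ is the principal ideal generated by
$Z_T(M)$.

\begin{theorem}\label{own}
Let $P\neq S^3$ be closed and irreducible, and let $M$ be a closed manifold
with no prime summand equivalent to $P$. There are a theory $T$ and a maximal
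ideal $\fl$ of $\Z[\zeta]$ such that
\[ 0\neq Z_T(P)\in\fl \qquad\text{and}\qquad Z_T(M)\notin\fl. \]
\end{theorem}

\proof
Choose $p$ and a cover $C$ of degree $n$ as in Lemma \ref{homology}. For this
$n$, let $F=F_P$, and let $E$ be the product of the $F_Q$ over the irreducible
prime summands $Q$ of $M$. Only finitely many variables occur, and we discard
the others. By Lemma \ref{coprime}, $F$ and $E$ are coprime.

We first pass to polynomials in one variable. Let $t$ be a new variable. The
substitution $x_Q\mapsto t^{\beta(Q)}x_Q$ is an automorphism of
$K[x][t^{\pm1}]$, so it takes $F$ and $E$ to coprime elements $\tilde F$ and
$\tilde E$. By Gauss's lemma they are coprime in the principal ideal domain
$K(x)[t^{\pm1}]$. Clearing denominators,
\[ A\tilde F+B\tilde E=\Delta, \qquad A,B\in K[x][t^{\pm1}],\quad
0\neq\Delta\in K[x]. \]
The monomials $x_P^n$ and $x_C$ both occur in $F$. So $\tilde F$ has nonzero
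coefficients at the two different powers $t^{n\beta(P)}$ and $t^{\beta(C)}$.
By Proposition \ref{dense} there is a theory $T_0=(G_0,\omega_0)$ at which the
product of $\Delta$ and these two coefficients does not vanish. Evaluating at
$T_0$ and dividing by $\Delta(T_0)$, we get
\begin{equation}\label{bezout}
af+be=1, \qquad a,b,e,f\in K[t^{\pm1}],
\end{equation}
where $f$ and $e$ are the values of $\tilde F$ and $\tilde E$, and $f$ has at
least two terms.

Next we realize the values of $f$ and $e$ by theories. For $d\geq0$ let
\[ T_d=\bigl(T_0\times(\Z/p)^d\bigr)\wr S_n. \]
Multiplying $T_0$ by $(\Z/p)^d$ multiplies $z_{T_0}(Q)$ by $p^{d\beta(Q)}$.
Equation (\ref{poly}) therefore gives
\begin{equation}\label{values}
Z_{T_d}(P)=u_d\,f(p^d),\qquad Z_{T_d}(M)=w_d\,e(p^d),
\end{equation}
where $u_d$ and $w_d$ are products of powers of $p$, $|G_0|$ and $n!$. The
$S^1\times S^2$ summands of $M$ contribute only to $w_d$.

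Let $S$ be the finite set of maximal ideals of $\Z[\zeta]$ that divide
$p\,|G_0|\,n!$, or at which some coefficient of $a$, $b$, $e$ or $f$ has
negative valuation. Suppose that for some $d$ the number $f(p^d)$ is nonzero
and has positive valuation at some $\fl\notin S$. Then $e(p^d)$ is a unit at
$\fl$ by (\ref{bezout}), and the theorem follows from (\ref{values}).

We find such a $d$ by P\'olya's argument for prime divisors of recurrence
sequences. Write $f=t^jg$, where $g$ is a polynomial with $g(0)\neq0$. It is
not constant, since $f$ has at least two terms. Outside $S$ the numbers
$f(p^d)$ and $g(p^d)$ have the same valuations, and these are nonnegative.
Choose $d_0$ with $g(p^{d_0})\neq0$, put $d=d_0+k!$, and let $k\to\infty$. At a
maximal ideal not dividing $p$ the numbers $p^d$ converge to $p^{d_0}$. At one
dividing $p$ they converge to $0$. In both cases $g(p^d)$ has a nonzero limit,
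so its valuations at the members of $S$ are eventually constant. But
$g(p^d)\to\infty$ in every complex embedding of $K$, so its norm is unbounded.
Hence for large $k$ it is nonzero and has positive valuation outside $S$.
\qed

Lemma \ref{solomon} shows that Theorem \ref{own} is false for
$P=S^1\times S^2$. The next proposition measures the failure.

\begin{proposition}\label{handles}
Let $R$ be a closed manifold, exactly $r$ of whose prime summands have
$b_1>0$. Then $|G|^s$ divides $Z_T(R)$ for all $T=(G,\omega)$ if and only if
$s\leq r$. The theories with $\omega$ trivial suffice to force $s\leq r$.
\end{proposition}

\proof
If $s\leq r$, apply Lemma \ref{solomon} to each of these summands.

For the converse fix $\epsilon>0$. For each prime summand $Q$ with $b_1>0$,
choose a connected cover $C_Q$ of degree $n_Q$ with
$b_1(C_Q)\leq\epsilon n_Q$. Such a cover exists by (C2) if $Q$ is irreducible,
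and a cyclic cover serves for $S^1\times S^2$. Let $n$ be a common multiple of
the $n_Q$, let $\ell$ be a large prime, and let $G=(\Z/\ell)\wr S_n$. By Lemma
\ref{wreath}, for every prime summand $Q$,
\[ Z_G(Q)=\sum_{\rho}\ell^{\,\nu(\rho)},\qquad
\nu(\rho)=n+\sum_{C}\bigl(b_1(C)-1\bigr)\geq0, \]
where $C$ runs over the components of $Q_\rho$. If $b_1(Q)=0$, the trivial
$\rho$ has $\nu(\rho)=0$. Otherwise the cover made of $n/n_Q$ copies of $C_Q$
has $\nu(\rho)\leq(1+\epsilon)n$.

So $Z_G(R)$ is a fixed polynomial in $\ell$ with nonnegative integer
coefficients, whose lowest exponent is at most $(1+\epsilon)nr$. For large
$\ell$ that exponent is the $\ell$-adic valuation of $Z_G(R)$. Since $\ell^n$
divides $|G|$, divisibility by $|G|^s$ gives $s\leq(1+\epsilon)r$. Now let
$\epsilon\to0$.
\qed

\begin{theorem}\label{main}
Let $M$ and $M'$ be closed. Suppose that $M$ has irreducible prime summands
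$P_1,\dots,P_k$ and $s$ summands $S^1\times S^2$. The following are
equivalent.
\begin{enumerate}
\item For every theory $T$, $Z_T(M)$ divides $Z_T(M')$ in $\Z[\zeta]$.
\item $M'=Q_1\#\dots\#Q_k\#R$, where each $Q_i$ is an irreducible manifold
equivalent to $P_i$, and at least $s$ of the prime summands of $R$ have
$b_1>0$.
\end{enumerate}
\end{theorem}

\proof
The second statement implies the first by Proposition \ref{handles}.

Assume the first. Let $P$ be one of the $P_i$. Suppose that $M$ has $c$ prime
summands equivalent to $P$, and that $M'$ has $c'$. Apply Theorem \ref{own} to
$P$ and the connected sum of the other prime summands of $M'$. If $v$ is the
valuation at $\fl$, then
\[ c'\,v(Z_T(P))=v(Z_T(M'))\geq v(Z_T(M))\geq c\,v(Z_T(P)). \]
As $0<v(Z_T(P))<\infty$, we get $c'\geq c$. This holds for every class, so
$M'=Q_1\#\dots\#Q_k\#R$ with $Q_i\approx P_i$.

When $\omega$ is trivial the numbers $Z_G(P_i)$ are positive and can be
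cancelled. Hence $|G|^s$ divides $Z_G(R)$ for every finite group $G$, and
Proposition \ref{handles} finishes the proof.
\qed

For $m=1$ the theorem says when $|\Hom(\pi_1M,G)|$ divides
$|\Hom(\pi_1M',G)|$ for every finite group $G$. It also shows that nothing is
lost in passing from the invariants to the ideals.

\begin{corollary}
If $I_T(M^\circ)=I_T(M'^{\circ})$ for every $T$, then $M\approx M'$.
\end{corollary}

\proof
Apply Theorem \ref{main} in both directions. The irreducible prime summands
match, so each remainder $R$ is a sum of copies of $S^1\times S^2$. The
numbers of these then agree as well.
\qed

We can now prove the converse for an arbitrary target.

\begin{theorem}\label{embed}
Let $M$ be a closed $3$-manifold with no $S^1\times S^2$ summand, and let $N$
be a compact $3$-manifold. Then $I_T(N)\subset I_T(M^\circ)$ for every theory
$T$ if and only if $M_1^\circ$ embeds in $N$ for some $M_1\approx M$.
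\end{theorem}

\proof
If $M_1^\circ$ embeds then $I_T(N)\subset I_T(M_1^\circ)=I_T(M^\circ)$.

For the converse we close up $N$ without creating any summand equivalent to a
prime summand of $M$. Let $Y$ be a prime summand of $N$ with nonempty
boundary. Cutting along disks, we see that $Y$ is obtained by adding
$0$-handles and $1$-handles to a manifold $X$, possibly empty or disconnected,
whose components are irreducible with nonempty incompressible boundary of
positive genus. If $X$ is empty then $Y$ is a handlebody, and we embed it in
$S^3$.

Otherwise we use a theorem of Myers \cite{My}. It implies that in a compact
connected oriented $3$-manifold, a system of proper arcs meeting each boundary
sphere in at least two points is homotopic, relative to its endpoints, to one
whose exterior is irreducible with incompressible boundary. Take the connected
sum of $h$ copies of $S^1\times S^2$. For each component of $\partial X$, of
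genus $g$ say, remove a ball and choose $g$ arcs with ends on its boundary.
Myers' theorem gives a connected irreducible manifold $W$ with incompressible
boundary homeomorphic to $\partial X$, and with $b_1(W)\geq h$. The closed
oriented manifold $X\cup W$ is irreducible. It contains $Y$, because the
handles can be placed in the connected manifold $W$. By Mayer--Vietoris,
$b_1(X\cup W)\geq h-b_1(\partial X)$. For $h$ large it is therefore not
equivalent to any prime summand of $M$.

Replace each $Y$ by the closed manifold just found. This gives a closed
manifold $M'$ containing $N$. By hypothesis $Z_T(M)$ divides $Z_T(M')$ for
every $T$. The summands $Q_i$ provided by Theorem \ref{main} cannot be new, so
they are closed prime summands of $N$. Take $M_1=Q_1\#\dots\#Q_k$.
\qed

The integer $m$ can be dropped from Theorems \ref{main} and \ref{embed}. Only
finitely many closed prime summands are involved in each statement. We may
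choose $m$ so that any two of them that are distinguished by some
Dijkgraaf--Witten theory are distinguished by one with $\omega^m=1$. This
gives the statement in the introduction.

Proposition \ref{profinite} describes the remaining ambiguity. For lens spaces,
equivalence for all $m$ is oriented homotopy equivalence. The class of a
hyperbolic manifold is finite by a theorem of Liu \cite{Liu}. A recent preprint
of Hou \cite{Ho} asserts the profinite rigidity of hyperbolic lattices.
Granting it, a hyperbolic $P_i$ in Theorem \ref{main} is homeomorphic to $Q_i$.
None of our proofs uses these two results.

We end with the example for positive genus. Let $N$ be the Seifert manifold
over the disk with exceptional fibers of types $(2,1)$ and $(5,1)$. Like the
example in \cite{FKB}, it is a union of two solid tori along an annulus.

\begin{proposition}
The manifold $N$ does not embed in $S^3$. For every theory $T$ the ideal
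$I_T(N)$ is all of $\Z[\zeta]$. Moreover, for every modular category, $N$ embeds
in a closed manifold whose Reshetikhin--Turaev invariant, normalized to be $1$
on $S^3$, is an algebraic unit.
\end{proposition}

\proof
A torus in $S^3$ bounds a solid torus, and $N$ is not one. So if $N$ embedded
in $S^3$, then $S^3$ would be a Dehn filling of $N$. Suppose that the filling
slope meets the fiber $\delta$ times. If $\delta=0$, the fundamental group of
the filling maps onto $\Z/2*\Z/5$. If $\delta\geq2$, it maps onto the
$(2,5,\delta)$ triangle group. The fillings with $\delta=1$ are lens spaces of
orders $|10k+7|$, for $k\in\Z$. None of these is $S^3$.

On the other hand, these orders include arbitrarily large primes $p$. If $p$
does not divide $|G|$, a lens space of order $p$ has $Z_T=1$.

Now fix a modular category. We use the congruence property and Galois symmetry
in the form given in \cite[Theorem II]{DLN}. The projective representation of
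$SL_2(\Z)$ on the space of the torus lifts to a linear representation $\rho$
that factors through $SL_2(\Z/n)$ for some $n$. Its entries lie in the $n$th
cyclotomic field, and the upper unipotent matrices act diagonally by roots of
unity. Let $s$ be the image of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every
antidiagonal element of $SL_2(\Z/n)$ acts by a Galois conjugate $\sigma(s)$,
and $\sigma(s)$ is obtained from $s$ by a signed permutation of the rows.

Let $0$ index the unit object. Up to a root of unity, the invariant of a lens
space of order $p$ is $\rho(\gamma)_{00}/s_{00}$, where $\gamma$ has lower left
entry $p$. If $p$ is prime to $n$, then modulo $n$ the matrix $\gamma$ is an
antidiagonal matrix multiplied on both sides by upper unipotent ones. So the
invariant is a root of unity times $\sigma(s_{00})/s_{00}$. This number has
norm $1$. It also equals $\pm s_{i0}/s_{00}$ for some $i$, which up to sign is
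the dimension of a simple object, and hence an algebraic integer. Therefore it
is a unit.
\qed

The boundary connected sum of $N$ with a handlebody contains $N$ and embeds in
the same lens spaces. Thus for every positive genus there is a manifold with
connected boundary of that genus that passes the test of \cite{FKB} in every
modular category and does not embed in the $3$-sphere.

\end{document}
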